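# A short elementary proof of the Nekrasov–Okounkov formula of type $\widetilde C$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pétréolle expanded $\prod_k(1-x^k)^{2t^2+t}$ as a sum of hook products over doubled distinct partitions. We prove his formula using only partial fractions and the exponential formula. The logarithm of the sum is at most quadratic in $t$, because a connected graph on $n$ vertices has at least $n-1$ edges. It is therefore enough to check three values of $t$, and there are three at which the formula is obvious.

## 1. Introduction

Let $\lambda$ be a partition with conjugate $\lambda'$ and Durfee square of side $d=d(\lambda)$. The box $(i,j)$, where $1\le j\le\lambda_i$, has hook length $h_{ij}=\lambda_i-j+\lambda'_j-i+1$. Put $\varepsilon_{ij}=-1$ if $i>j$ (strictly above the diagonal in the French convention), and $\varepsilon_{ij}=1$ otherwise. The partition is *doubled distinct*, written $\lambda\in DD$, if $\lambda_i=\lambda_i'+1$ for all $i\le d$.

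**Theorem** (Pétréolle [1, Theorem 1], [2]). *For every complex number $t$,*
$$
\prod_{k\ge1}(1-x^k)^{2t^2+t}=\sum_{\lambda\in DD}(-1)^{d(\lambda)}x^{|\lambda|/2}\prod_{(i,j)\in\lambda}\Bigl(1-\frac{2t+2}{\varepsilon_{ij}h_{ij}}\Bigr),
$$
*both as formal power series and for $|x|<1$.*

This is the type $\widetilde C$ analogue of the formula of Nekrasov–Okounkov [3], also found by Westbury [4] and Han [5].

**Earlier proofs.** I know of three.

1. Pétréolle's proof is sketched in [1] and completed in [2]. It starts from Macdonald's identity of type $\widetilde C_t$ [6] and turns its lattice sum into a sum over pairs of cores. It then simplifies the summand through lemmas on compact sets, interpolates in $t$, and applies a second bijection.
2. King's argument is outlined in the introduction of [2]. It specializes his multivariate expansion of Macdonald's product in symplectic characters [7] and applies the El Samra–King dimension formula [8]. It is the shortest to state, but it starts from an identity stronger than the theorem.
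3. Wahiche [9] derives a $q$-analogue from the multivariate Macdonald identity by means of the Littlewood decomposition, and then takes a limit. Lecouvey and Wahiche [10] recast this approach using affine Grassmannian elements.

**What is new.** All three proofs rest on a form of Macdonald's identity. The proof below uses no such identity, and no cores, characters, symmetric functions or modular forms. The only result it quotes is the exponential formula.

Put $z=2t+2$, so that $2t^2+t=\binom{z-1}{2}$. Treat $z$ as an indeterminate, and write the right side of the theorem as
$$F(x,z)=\sum_{n\ge0}F_n(z)\,x^n\in\mathbb Q[z][[x]].$$
Our contribution is a direct proof of the following bound, which implies the theorem in a few lines.

**Proposition.** *The coefficient of each power of $x$ in $\log F$ is a polynomial in $z$ of degree at most $2$.*

**Borrowed ideas.** The partial fractions in Lemma 2(a),(b) are Petrov's version for strict partitions [11] of a device of Kerov. Han and Xiong [12] used related one-box calculations to prove polynomiality of hook sums. Section 5 is Mayer's cluster expansion, which has been applied to contour integrals for Nekrasov partition functions; see for example [13]. Everything we need from these sources is proved below.

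## 2. The hook product and the three obvious values

For $\lambda\in DD$ put $a_i=\lambda_i-i$ for $i\le d$. This identifies $DD$ with the finite sets $S=\{a_1>\dots>a_d\}$ of positive integers, and $|\lambda|/2=|S|:=a_1+\dots+a_d$. Thus
$$F=\sum_S w(S)\,x^{|S|},\qquad w(S)=(-1)^d\prod_{(i,j)\in\lambda}\Bigl(1-\frac{z}{\varepsilon_{ij}h_{ij}}\Bigr).$$
Define
$$g(h)=1-\frac{z^2}{h^2},\qquad \omega(0)=1,\qquad \omega(a)=-\Bigl(1-\frac z{2a}\Bigr)\Bigl(1-\frac za\Bigr)\prod_{k=1}^{a-1}g(k)\quad(a\ge1).$$

**Lemma 1.** $\displaystyle w(S)=\prod_{i}\omega(a_i)\prod_{i<j}\frac{g(a_i+a_j)}{g(a_i-a_j)}.$

*Proof.* We first recall a standard fact. If $\rho$ is a partition with at most $d$ parts and $\beta_i=\rho_i+d-i$, then the hook lengths in row $i$ of $\rho$ are
$$\{1,\dots,\beta_i\}\setminus\{\beta_i-\beta_j: i<j\le d\}.$$
Indeed, the numbers $\gamma_k=k-1+d-\rho'_k\ge0$ increase strictly. The difference $\beta_j-\gamma_k$ is the hook length of $(j,k)$ if $(j,k)\in\rho$ and is negative otherwise, so it is never zero. Hence the hook lengths $\beta_i-\gamma_k$ of row $i$ are $\rho_i$ distinct members of the displayed set, which has $\rho_i$ elements.

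Now cut $\lambda$ into three pieces.

* For $i,j\le d$ we have $h_{ij}=a_i+a_j$. These boxes contribute $\prod_i(1-z/(2a_i))\prod_{i<j}g(a_i+a_j)$.
* The boxes with $j>d$ form a partition with $\beta_i=a_i$. Its row $i$ contributes $\prod_{k=1}^{a_i}(1-z/k)\big/\prod_{j>i}\bigl(1-z/(a_i-a_j)\bigr)$.
* The boxes with $i>d$, transposed, form a partition with $\beta_i=a_i-1$. Its row $i$ contributes $\prod_{k=1}^{a_i-1}(1+z/k)\big/\prod_{j>i}\bigl(1+z/(a_i-a_j)\bigr)$.

Multiplying these contributions and $(-1)^d$ gives the lemma. ∎

**The Proposition implies the theorem.** At $z=0$ we have $w(S)=(-1)^d$, so
$$F(x,0)=E:=\prod_{k\ge1}(1-x^k).$$
If $S\neq\varnothing$, the boxes $(d,j)$ with $j\ge d$ have $\varepsilon_{dj}=1$ and hook lengths $2a_d,\,a_d,\,a_d-1,\dots,1$. This list contains both $1$ and $2$, so
$$F(x,1)=F(x,2)=1.$$
Thus $\log F$ and $\binom{z-1}{2}\log E$ agree at $z=0,1,2$. By the Proposition, the coefficients of both series have degree at most $2$ in $z$. Hence the series are equal, which is the formal identity.

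For convergence, note that $r$ boxes of equal hook length lie in distinct rows and distinct columns, so $1+\dots+r\le|\lambda|$. For $\lambda\ne\varnothing$ this gives $\sum 1/h_{ij}\le\sqrt{2|\lambda|}\,(1+\log|\lambda|)$. Hence $|w(S)|\le e^{o(|S|)}$ for fixed $z$, and the sum converges absolutely for $|x|<1$. ∎

It remains to prove the Proposition.

## 3. Increasing one element

A *step* $S\to S'$ replaces an element $a$ of $S$ by $a+1$, where $a+1\notin S$. We also allow $a=0$, meaning that $1\notin S$ is adjoined. Define
$$y_b(v)=\frac{v^2-(b+\frac12)^2}{v^2-(b-\frac12)^2},\qquad Y_S(v)=\prod_{b\in S}y_b(v).$$
To a step we attach
$$T=S\cap S',\qquad c=a+\tfrac12,\qquad \nu=(a+1)Y_T(c),\qquad \mu=\frac{\kappa}{\nu},$$
where $\kappa=1$ if $a=0$ and $\kappa=2$ otherwise. The number $Y_T(c)$ is finite and nonzero because $a,a+1\notin T$.

Since $y_0=1$, we always have $Y_S=y_aY_T$ and $Y_{S'}=y_{a+1}Y_T$, where
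$$y_a(v)=\frac{v^2-c^2}{v^2-(c-1)^2},\qquad y_{a+1}(v)=\frac{v^2-(c+1)^2}{v^2-c^2}.$$
It follows that
$$Y_{S'}(v)=Y_S(v)\,B(c,v),\qquad B(u,v):=\Bigl(1-\frac1{(v-u)^2}\Bigr)\Bigl(1-\frac1{(v+u)^2}\Bigr).\tag{1}$$

**Lemma 2.**

(a) *For fixed $S'$,* $\ \displaystyle\sum_{S\to S'}\nu=|S'|$.

(b) *For fixed $S$,* $\ \displaystyle\sum_{S\to S'}\frac{\mu}{v^2-c^2}=\frac1{(v^2-\frac14)Y_S(v)}$.

(c) *For each step,* $\ \nu\,w(S')=\mu\,w(S)\,A(c)\,Y_S(z+c)\,Y_S(z-c)$, *where*
$$A(v)=\frac{(z^2-1)\bigl(v^2-(z-\frac12)^2\bigr)\bigl(4v^2-(z-1)^2\bigr)}{2z^2(4v^2-z^2)}.$$

*Proof.* (a) As a function of $v^2$, $Y_{S'}$ has simple poles at the points $(a+\frac12)^2$ with $a+1\in S'$ and $a\notin S'$, and no others. These correspond to the steps into $S'$. The residue at $c^2$ is $(c^2-(c+1)^2)Y_T(c)=-2\nu$. So
$$Y_{S'}(v)=1-\sum_{S\to S'}\frac{2\nu}{v^2-c^2}.$$
Compare coefficients of $v^{-2}$ at infinity, using $y_b(v)=1-2b\,v^{-2}+\cdots$.

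(b) As a function of $v^2$, the right side vanishes at infinity. It has simple poles at the points $(a+\frac12)^2$ with $a\in S\cup\{0\}$ and $a+1\notin S$, and no others. These correspond to the steps out of $S$. For $a=0$ the residue is $1/Y_T(c)=\mu$. For $a\ge1$ it is
$$\frac{c^2-(c-1)^2}{(c^2-\frac14)Y_T(c)}=\frac{2a}{a(a+1)Y_T(c)}=\mu .$$

(c) Since $g$ is even, Lemma 1 gives the following, also when $a=0$:
$$\frac{w(S')}{w(S)}=\frac{\omega(a+1)}{\omega(a)}\prod_{b\in T}\frac{g(a+1+b)\,g(a-b)}{g(a+b)\,g(a+1-b)}.$$
Directly from the definitions,
$$\frac{\omega(a+1)}{\omega(a)}=\frac{\kappa\,(a+1-z)(a+z)(2a+2-z)}{2(a+1)^2(2a-z)}$$
and
$$y_b(c+s)=\frac{(a+1+b+s)(a-b+s)}{(a+b+s)(a+1-b+s)}.\tag{2}$$
As $g(h)=(h+z)(h-z)/h^2$, formula (2) shows that the product over $T$ equals $Y_T(c+z)Y_T(c-z)/Y_T(c)^2$. Multiplying by $\nu/\mu=(a+1)^2Y_T(c)^2/\kappa$, we get
$$\frac{\nu\,w(S')}{\mu\,w(S)}=\frac{(a+1-z)(a+z)(2a+2-z)}{2(2a-z)}\cdot\frac{Y_S(c+z)\,Y_S(c-z)}{y_a(c+z)\,y_a(c-z)}.$$
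By (2) with $b=a$,
$$y_a(c+z)\,y_a(c-z)=\frac{z^2(4c^2-z^2)}{(z^2-1)(2a+z)(2a-z)}.$$
The claim follows because $Y_S$ is even and
$$(a+1-z)(a+z)=c^2-(z-\tfrac12)^2,\qquad (2a+2-z)(2a+z)=4c^2-(z-1)^2 .$$
∎

## 4. A constant term formula

We now use rational functions of $v_1,\dots,v_n,z$ whose denominators are products of polynomials of degree one. Expand the reciprocal of each such factor in negative powers of its last variable, in the order $v_1,\dots,v_n,z$. Each resulting series is a Laurent monomial times a formal power series in
$$1/v_1,\quad v_1/v_2,\quad\dots,\quad v_{n-1}/v_n,\quad v_n/z,$$
and such series form a ring. Let $\operatorname{CT}$ extract the terms free of $v_1,\dots,v_n$. Its value is a Laurent series in $1/z$.

Put
$$V(v)=\frac{v^2A(v)}{v^2-\frac14},\qquad K(u,v)=\frac{B(u,z+v)\,B(u,z-v)}{B(u,v)}-1 .$$

**Lemma 3.** $\displaystyle n!\,F_n=\operatorname{CT}\Bigl[\prod_{j=1}^nV(v_j)\prod_{1\le i<j\le n}\bigl(1+K(v_i,v_j)\bigr)\Bigr].$

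*Proof.* Parts (a) and (c) of Lemma 2 give
$$|S'|\,w(S')=\sum_{S\to S'}\mu\,w(S)\,A(c)\,Y_S(z+c)\,Y_S(z-c).$$
Iterate this along chains $\varnothing=S_0\to S_1\to\dots\to S_n$, writing $c_j,\mu_j$ for the data of the $j$th step. By (1) we have $Y_{S_{j-1}}(v)=\prod_{i<j}B(c_i,v)$. Therefore
$$n!\,F_n=\sum_{\text{chains}}\mu_1\cdots\mu_n\,P(c_1,\dots,c_n),\tag{3}$$
where
$$P(v_1,\dots,v_n)=\prod_jA(v_j)\prod_{i<j}B(v_i,z+v_j)\,B(v_i,z-v_j).$$

We claim that every polynomial $p(v_1,\dots,v_n)$ that is even in each variable satisfies
$$\sum_{\text{chains}}\mu_1\cdots\mu_n\,p(c_1,\dots,c_n)=\operatorname{CT}\,[\,p\,M_1\cdots M_n],\qquad M_j:=\frac{v_j^2}{v_j^2-\frac14}\prod_{i<j}\frac1{B(v_i,v_j)}.\tag{4}$$
This is trivial for $n=0$. For $n\ge1$, the factor $M_n$ is a power series in $1/v_n$ whose coefficients are polynomials in $v_1^2,\dots,v_{n-1}^2$. So the coefficient $\tilde p$ of $v_n^0$ in $pM_n$ is also a polynomial in $v_1^2,\dots,v_{n-1}^2$.

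Fix a chain up to $S_{n-1}$. By Lemma 2(b), setting $v_i=c_i$ for $i<n$ turns $M_n$ into
$$\sum_{S_{n-1}\to S_n}\frac{\mu_n}{1-c_n^2/v_n^2}.$$
The constant term of $v^{2k}/(1-c^2/v^2)$ is $c^{2k}$ for $k\ge0$, so
$$\tilde p(c_1,\dots,c_{n-1})=\sum_{S_{n-1}\to S_n}\mu_n\,p(c_1,\dots,c_n).$$
Since $M_1,\dots,M_{n-1}$ do not involve $v_n$, the induction hypothesis for $\tilde p$ proves (4).

The function $P$ is even in each $v_j$, and every linear factor of its denominator involves $z$. Hence the coefficient of each power of $z$ in its expansion is a polynomial, even in each $v_j$. Apply (4) to these coefficients. Then (3) becomes $n!\,F_n=\operatorname{CT}[PM_1\cdots M_n]$, which is the lemma. ∎

## 5. Proof of the Proposition

Expand the product over $i<j$ in Lemma 3. This gives $n!\,F_n=\sum_GW(G)$, summed over all simple graphs $G$ on $\{1,\dots,n\}$, where
$$W(G)=\operatorname{CT}\Bigl[\prod_{j=1}^nV(v_j)\prod_{\substack{i<j\\ ij\text{ an edge of }G}}K(v_i,v_j)\Bigr].$$
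Different components of $G$ involve disjoint sets of the variables $v_j$, and our expansions depend only on the relative order of the variables. So $W(G)$ is the product of the weights of the components of $G$, each relabelled in increasing order.

The exponential formula [14, Corollary 5.1.6] states that if $f_n=\sum_\pi\prod_{I\in\pi}\ell_{\#I}$, summed over the set partitions $\pi$ of $\{1,\dots,n\}$, then $\sum_{n\ge0}f_nx^n/n!=\exp\sum_{n\ge1}\ell_nx^n/n!$. Here it gives
$$\log F=\sum_{n\ge1}\frac{x^n}{n!}\sum_{\substack{G\text{ connected}\\ \text{on }\{1,\dots,n\}}}W(G).\tag{5}$$

Say that a series has *degree $\le m$* if all its monomials have total degree at most $m$ in $v_1,\dots,v_n,z$. Such bounds add under multiplication and are preserved by $\operatorname{CT}$. The reciprocal of a polynomial of degree one has degree $\le-1$. Two bounds follow.

* $V(v_j)$ has degree $\le2$, being a polynomial of degree $8$ divided by six linear factors.
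* $K(v_i,v_j)$ has degree $\le-2$. Indeed, each of $B(v_i,z+v_j)$, $B(v_i,z-v_j)$ and
$$\frac1{B(v_i,v_j)}=\prod_\pm\Bigl(1+\frac1{(v_j\pm v_i)^2-1}\Bigr)$$
is $1$ plus a series of degree $\le-2$.

A connected graph on $n$ vertices has at least $n-1$ edges. So every $W(G)$ in (5) has degree at most
$$2n-2(n-1)=2 .$$
The coefficients of $\log F$ are polynomials in $z$, because $F\in1+x\,\mathbb Q[z][[x]]$. By (5) they have degree at most $2$. This proves the Proposition, and with it the theorem. ∎

## References

[1] M. Pétréolle, *A Nekrasov–Okounkov type formula for $\widetilde C$*, DMTCS Proc. FPSAC'15 (2015), 535–546; arXiv:1505.01324.

[2] M. Pétréolle, *A Nekrasov–Okounkov type formula for $\widetilde C$* (full version), arXiv:1505.01295.

[3] N. Nekrasov and A. Okounkov, *Seiberg–Witten theory and random partitions*, in The Unity of Mathematics, Progr. Math. 244, Birkhäuser, 2006, 525–596.

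[4] B. Westbury, *Universal characters from the Macdonald identities*, Adv. Math. 202 (2006), 50–63.

[5] G.-N. Han, *The Nekrasov–Okounkov hook length formula: refinement, elementary proof, extension and applications*, Ann. Inst. Fourier 60 (2010), 1–29.

[6] I. G. Macdonald, *Affine root systems and Dedekind's $\eta$-function*, Invent. Math. 15 (1972), 91–143.

[7] R. C. King, *S-functions and characters of Lie algebras and superalgebras*, in Invariant Theory and Tableaux, IMA Vol. Math. Appl. 19, Springer, 1990, 226–261.

[8] N. El Samra and R. C. King, *Dimensions of irreducible representations of the classical Lie groups*, J. Phys. A 12 (1979), 2317–2328.

[9] D. Wahiche, *Some combinatorial interpretations of the Macdonald identities for affine root systems and Nekrasov–Okounkov type formulas*, arXiv:2306.08071.

[10] C. Lecouvey and D. Wahiche, *Macdonald identities, Weyl–Kac denominator formulas and affine Grassmannian elements*, SIGMA 21 (2025), 023; arXiv:2404.10532.

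[11] L. Petrov, *Random walks on strict partitions*, arXiv:0904.1823, Section 3.

[12] G.-N. Han and H. Xiong, *Polynomiality of some hook-content summations for doubled distinct and self-conjugate partitions*, arXiv:1601.04369.

[13] C. Meneghelli and G. Yang, *Mayer-cluster expansion of instanton partition functions and thermodynamic Bethe ansatz*, arXiv:1312.4537.

[14] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
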